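\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{Logarithmic equivalence of Welschinger and Gromov-Witten
invariants from a single tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Itenberg, Kharlamov and Shustin showed that Welschinger and Gromov-Witten
invariants have the same logarithmic growth on the quadric ellipsoid and on
its blow-ups at one real point, two real points, or a conjugate pair. We give
a short proof that treats the four surfaces together. The lower bound comes
from the orderings of one zigzag tree.
\end{abstract}

\section{Introduction}

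Let $\Sigma$ be a real toric Del Pezzo surface with real points, and $D$ a real
ample divisor on it. The genus zero Gromov-Witten invariant $GW_{\Sigma,D}$ is
the number of rational curves in $|D|$ through $c_1(\Sigma)\cdot D-1$ generic
points. For real points, the Welschinger invariant $W_{\Sigma,D}$ counts the
real curves among these with signs \cite{W}. In particular,
$W_{\Sigma,D}\le GW_{\Sigma,D}$.

Itenberg, Kharlamov and Shustin proved that both $\log W_{\Sigma,nD}$ and
$\log GW_{\Sigma,nD}$ equal $(c_1(\Sigma)\cdot D)\,n\log n+O(n)$. They did so
first for the tautological real structures \cite{IKS1}, and then \cite{IKS2}
for the ellipsoid $\bbS^2$ and its blow-ups $\bbS^2_{1,0}$, $\bbS^2_{2,0}$,
$\bbS^2_{0,2}$ at one real point, two real points, and a conjugate pair. The
proof in \cite{IKS2} starts from Shustin's tropical formula \cite{Sh} and
builds large families of systems of intervals, by a separate construction for
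each surface. Their later papers \cite{IKS3,IKS4,IKS5} reach more surfaces by
means of recursions of Caporaso-Harris type.

Here we reprove the theorem of \cite{IKS2}. We also start from Shustin's
formula, but read its terms as orderings of oriented trees. If the valencies
and the lengths of directed paths in a tree are bounded, and there are $N$
objects to order, then this tree alone contributes at least $N!/C^N$. So it is
enough to draw one such tree, and a zigzag with leaves will do. The argument
needs no recursion and no division into cases. The upper bound is known
\cite{IKS1} and is quoted in \cite{IKS2}; we include a short derivation from
B\'ezout's theorem, so that no asymptotic result is assumed.

The ordered trees used below are a version of the marked floor diagrams of
Brugall\'e and Mikhalkin \cite{BM}, see also \cite{FM}. Floor diagrams were
applied to logarithmic asymptotics for $\PP^2$ and $\PP^3$ in \cite{BM} and
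\cite[Section~6]{Br}, and tropical covers of zigzag shape serve a similar
purpose for real Hurwitz numbers in \cite{R}. The contribution of this note is
the choice of a tree of bounded height, for which the count is immediate.

\section{Bound by ordered trees}\label{trees}

A real ample divisor $D$ on one of the four surfaces corresponds to a square
with some corners cut off (see \cite[Section~1.1]{Sh}):
$$\Delta=\{(x,y)\in[0,d]^2\ :\ \alpha\le x+y\le 2d-\beta,\ \ |x-y|\le d-r\}.$$
Here $0\le\alpha,\beta,r<d$ are integers. All three vanish for $\bbS^2$. The
nonzero ones are $\beta$ for $\bbS^2_{1,0}$, $\alpha\ge\beta$ for
$\bbS^2_{2,0}$, and $r$ for $\bbS^2_{0,2}$. On the torus $(\C^*)^2$ the real
structure is $(x,y)\mapsto(\bar y,\bar x)$. Put
$$\ell=d-r,\qquad p=\ell-\alpha\ge1,\qquad q=\ell-\beta\ge1,\qquad m=p+q+r.$$
The upper part of $\partial\Delta$, from $(0,\alpha)$ to $(d-\beta,d)$, consists
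of $p$ steps $(0,1)$, $r$ steps $(1,1)$ and $q$ steps $(1,0)$. Hence the lattice
perimeter of $\Delta$ is
\begin{equation}\label{perimeter}
k:=c_1(\Sigma)\cdot D=2m+\alpha+\beta=2\ell+2r+p+q .
\end{equation}
Replacing $D$ by $nD$ multiplies all these numbers by $n$.

We now recall Shustin's formula. A {\it marked $\Delta$-graph} $G$ is a multiset
of $k-m-1$ integer triples $(a,s,b)$ with $0\le a\le s\le b\le m$, each viewed
as an interval $[a,b]$ with a mark $s$, subject to two conditions.
\begin{enumerate}
\item[(i)] Let $\sigma_i$ be the number of intervals containing $i$. Then
$\sigma_0=\alpha$, $\sigma_i>0$ for $0<i<m$, and the differences
$\sigma_i-\sigma_{i-1}$, $1\le i\le m$, take the values $1$, $-1$, $0$ exactly
$p$, $q$, $r$ times, respectively.
\item[(ii)] The disjoint union of the intervals becomes a tree if one adds
vertices $\varphi_1,\dots,\varphi_m$ and joins each $\varphi_i$ to all right
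endpoints equal to $i-1$ and to all left endpoints equal to $i$.
\end{enumerate}
Let $n_{a,s,b}$ be the multiplicity of the triple $(a,s,b)$ in $G$, and set
$$\mu(G)=\prod_{s=0}^m\frac{\bigl(\sum_{a,b}n_{a,s,b}\bigr)!}
{\prod_{a,b}n_{a,s,b}!}\ .$$
Thus $\mu(G)$ counts the {\it arrangements} of $G$, that is, the ways to list,
for every $s$, the intervals with mark $s$, equal intervals being
indistinguishable.

Theorem~1.1 of \cite{Sh} expresses $W_{\Sigma,D}$ as a sum of non-negative
terms, indexed by a lattice path together with a marked graph whose intervals
carry weights. The terms in which all weights are $1$ correspond exactly to the
marked $\Delta$-graphs: the path is the one along which $y-x$ takes the values
$\sigma_0,\dots,\sigma_m$. The term of $G$ is $2^{v}\mu(G)$, where $v\ge0$ is
the total valency of the $\varphi_i$ with $\sigma_i=\sigma_{i-1}$. Therefore
\begin{equation}\label{shustin}
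W_{\Sigma,D}\ \ge\ \sum_G\mu(G).
\end{equation}
Unlike \cite{IKS2}, we keep all the lattice paths and the factors $\mu(G)$. This
is what allows the following reformulation.

The {\it divergence} of a vertex in an oriented tree is the number of outgoing
edges minus the number of incoming ones. A {\it $\Delta$-tree} is an oriented
tree $T$ whose vertices are divided into
\begin{itemize}
\item {\it ends}: $\alpha$ leaves of divergence $1$ and $\beta$ leaves of
divergence $-1$;
\item {\it floors} (which may also be leaves): $p$ vertices of divergence $1$,
$q$ of divergence $-1$, and $r$ of divergence $0$.
\end{itemize}
The {\it elements} of $T$ are its $m$ floors and its $m+\alpha+\beta-1=k-m-1$
edges. An {\it ordering} of $T$ is a linear order on these $k-1$ elements in
which each floor comes after its incoming edges and before its outgoing edges.
Let $\nu(T)$ be the number of orderings, and $\Aut T$ the group of automorphisms
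of $T$ that preserve the orientation and the set of ends.

\begin{lemma}\label{bound}
Every $\Delta$-tree $T$ satisfies $W_{\Sigma,D}\ge\nu(T)/|\Aut T|$.
\end{lemma}

{\bf Proof.} Given an ordering, name the floors $\varphi_1,\dots,\varphi_m$ in
increasing order. To an edge going from $\varphi_a$ to $\varphi_{b+1}$ and
preceded by exactly $s$ floors, assign the triple $(a,s,b)$. Here we take $a=0$
if the edge starts at an end, and $b=m$ if it arrives at an end. By the
definition of an ordering, $a\le s\le b$.

These triples form a marked $\Delta$-graph $G$. Indeed, $\sigma_0=\alpha$, and
$\sigma_i-\sigma_{i-1}$ is the divergence of $\varphi_i$. The floors span a
connected subgraph of $T$, so for $0<i<m$ some edge joins one of the first $i$
floors to a later one, and $\sigma_i>0$. The graph in (ii) is homeomorphic to
$T$, and so is a tree.

The order of the edges gives an arrangement of $G$. From $G$ and this
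arrangement one reads off the whole sequence of floors and edges, together with
their incidences. Hence two orderings with the same $G$ and the same
arrangement differ by an automorphism of $T$. It remains to apply
(\ref{shustin}). \proofend

\section{Logarithmic asymptotics}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $D$ be a real ample divisor on $\Sigma=\bbS^2$, $\bbS^2_{1,0}$,
$\bbS^2_{2,0}$ or $\bbS^2_{0,2}$, and let $k=c_1(\Sigma)\cdot D$. For $n\ge2$
and $N=kn-1$,
\begin{equation}\label{explicit}
\frac{N!}{(2k^2)^N}\ \le\ W_{\Sigma,nD}\ \le\ GW_{\Sigma,nD}\ \le\ (8N)^N .
\end{equation}
Consequently,
$$\log W_{\Sigma,nD}=(c_1(\Sigma)\cdot D)\,n\log n+O(n)
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\log W_{\Sigma,nD}}{\log GW_{\Sigma,nD}}=1 .$$
\end{theorem}

Both outer terms of (\ref{explicit}) have logarithm
$N\log N+O(N)=kn\log n+O(n)$. So only the first and the last inequalities of
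(\ref{explicit}) need proof.

\subsection{Lower bound}

The numbers $\alpha,\beta,\ell,p,q,r$ still refer to $D$. We build an
$n\Delta$-tree $T$ and apply Lemma~\ref{bound} to $nD$.

\medskip
{\it The tree.} Take a path $x_1x_2\dots x_n$ and direct each edge from its
vertex of odd index to its vertex of even index. Attach leaves to this zigzag
(Figure~\ref{zigzag}) until the numbers of incoming and outgoing edges at $x_i$
are
$$(\ell-1,\ell)\ \text{ for } i=1,\qquad
(\ell,\ell+1)\ \text{ for odd } i>1,\qquad
(\ell+1,\ell)\ \text{ for even } i.$$
This is possible because $\ell\ge1$. The resulting tree has
$n(2\ell+1)-2-(n-1)=2n\ell-1$ edges, and thus $2n\ell$ vertices. Their
divergences are $\pm1$ and sum to zero, so each sign occurs
$n\ell=np+n\alpha=nq+n\beta$ times.

The zigzag itself has only $n\le\min(np,nq)$ vertices. We can therefore choose
as ends $n\alpha$ attached leaves of divergence $1$ and $n\beta$ attached leaves
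of divergence $-1$. Finally, insert $nr$ vertices of divergence $0$ into the
$n-1$ edges of the zigzag, at most $2r$ into each. This gives an $n\Delta$-tree
$T$, which has $N$ elements.

\begin{figure}[ht]
\begin{center}
\setlength{\unitlength}{1cm}
\begin{picture}(9,3.4)(-0.5,-0.2)
\thicklines
\put(0,1){\line(2,1){2}}\put(4,1){\line(-2,1){2}}
\put(4,1){\line(2,1){2}}\put(8,1){\line(-2,1){2}}
\thinlines
\put(2,2){\line(0,1){1}}\put(6,2){\line(0,1){1}}
\put(4,0){\line(0,1){1}}\put(8,0){\line(0,1){3}}
\multiput(0,1)(4,0){3}{\circle*{0.16}}
\multiput(2,2)(4,0){2}{\circle*{0.16}}
\multiput(2,3)(4,0){2}{\circle*{0.16}}
\multiput(4,0)(4,0){2}{\circle*{0.16}}
\put(8,3){\circle*{0.16}}
\put(0.1,0.65){$x_1$}\put(2.15,2.1){$x_2$}\put(4.15,0.65){$x_3$}
\put(6.15,2.1){$x_4$}\put(8.15,0.65){$x_5$}
\end{picture}
\end{center}
\caption{The tree $T$ for $\bbS^2$, $d=1$, $n=5$; all edges point upwards}
\label{zigzag}
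\end{figure}

{\it Orderings.} Distribute the elements of $T$ among the following successive
levels, some of which may be empty:
\begin{itemize}
\item three levels for the attached leaves of divergence $1$ that are floors,
the edges starting at attached leaves, and the $x_i$ with $i$ odd;
\item $4r+1$ levels, the $j$-th of which contains the $j$-th element inside
each subdivided edge of the zigzag, counted along the orientation;
\item three levels for the $x_i$ with $i$ even, the edges arriving at attached
leaves, and the attached leaves of divergence $-1$ that are floors.
\end{itemize}
There are $h=4r+7$ levels, and $h\le2k$ by (\ref{perimeter}). Let
$N_1,\dots,N_h$ be their sizes. Listing the levels one after another, in any
order within each level, gives an ordering of $T$. By the multinomial theorem,
$$\nu(T)\ \ge\ N_1!\cdots N_h!\ \ge\ \frac{N!}{h^N}\ \ge\ \frac{N!}{(2k)^N}\ .$$

{\it Automorphisms.} The tree has $V\le N$ vertices, each of valency at most
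$2\ell+1\le k-1$. Choose a root. Under an automorphism the root has at most $V$
possible images, and every other vertex goes to a neighbor of the image of its
parent. Hence $|\Aut T|\le V(k-1)^{V-1}\le k^V\le k^N$.

\medskip
Lemma~\ref{bound} now gives $W_{\Sigma,nD}\ge N!/(2k^2)^N$. \proofend

\subsection{Upper bound}

Let $l_j$ be the lattice lengths of the sides of $n\Delta$, so that
$\sum l_j=N+1$, and let $(u_j,v_j)\in\{0,\pm1\}^2$ be their primitive inner
normals. Fix generic points $z_i=(\xi_i,\eta_i)\in(\C^*)^2$, $1\le i\le N$.
Parametrize a rational curve in $|nD|$ through these points so that it passes
through $z_i$ at $t=t_i$, where $(t_1,t_2,t_3)=(\infty,0,1)$. Then
$$x(t)=\xi_1\prod_jP_j(t)^{u_j},\qquad y(t)=\eta_1\prod_jP_j(t)^{v_j},$$
where the monic polynomial $P_j$ of degree $l_j$ defines the pull-back of the
$j$-th toric divisor.

After clearing denominators, the conditions $(x(t_i),y(t_i))=z_i$,
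$2\le i\le N$, become $2N-2$ polynomial equations. They have degree at most $2$
in the $N+1$ coefficients of the $P_j$, because each of the values $\pm1$ occurs
at most twice among the $u_j$, and likewise among the $v_j$. They have degree at
most $N$ in the $N-3$ unknowns $t_4,\dots,t_N$.

Different curves give different solutions, and these solutions are isolated.
Indeed, a nearby solution still defines a map $\PP^1\to\Sigma$ of class $nD$
that passes through the $z_i$ and is birational onto its image. There are
finitely many such images, and each has finitely many parametrizations
normalized as above. The bihomogeneous B\'ezout bound on the number of isolated
solutions \cite[Chapter~8]{SW} gives
$$GW_{\Sigma,nD}\ \le\ \binom{2N-2}{N-3}\,2^{N+1}N^{N-3}\ \le\ (8N)^N .$$
This completes the proof of Theorem~\ref{main}. \proofend

\end{document}
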